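# Gas–liquid phase equilibrium in ionic fluids: no tricritical point between the Coulombic and solvophobic regimes in one-loop theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the critical points of equisized charged hard spheres with a short-range attraction of arbitrary strength in the one-loop approximation. An earlier numerical study, based on the Weeks–Chandler–Andersen (WCA) regularization, reported two tricritical points between the Coulombic and solvophobic regimes. We prove that this theory has no tricritical point. The equations used to locate those points have exactly two solutions. Both are unstable, and they bound a temperature interval without fluid–fluid coexistence. We then treat every non-negative spherical smearing of the charge inside the ion, and the mean spherical approximation. For all these schemes we prove that there is exactly one critical point, that it is globally stable, and that its temperature and density increase analytically with the attraction. This removes the qualitative disagreement with simulations.

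PACS: 05.70.Fh, 64.60.De, 64.60.Kw

## 1. Introduction

Phase separation in an ionic solution is called Coulombic when electrostatic forces drive it, and solvophobic when short-range forces do [1]. The simplest model containing both mechanisms is the restricted primitive model (RPM) with an added attraction. One would like to know how its critical point passes from one limit to the other.

Kristóf et al. [2] followed the coexistence curve of the charged Yukawa fluid by simulation and in the mean spherical approximation (MSA). Pauschenwein et al. [3] studied the RPM with a Kac attraction at selected couplings, by simulation and with MSA-based free energies. The tricritical points of Ciach and Stell [4] involve charge ordering, which is a separate question.

The closest work is that of Patsahan [5], who used the one-loop Hamiltonian of [6] with the WCA regularization [7]. Let $\alpha$ be the ratio of the Coulomb and square-well energies. She found numerically that the second, third and fourth density derivatives of the free energy vanish together at $\alpha=20.77$ and $\alpha=21.13$, and identified these states as tricritical points. The critical density jumps in this region. As she noted, fine-lattice simulations [8] show neither a jump nor a tricritical point, and she left the existence of such points open.

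Here we settle this question for the theory of [5] and for an infinite family of alternative one-loop theories. Two known facts are our starting point. First, without a symmetry, tricriticality also requires the *fifth* derivative to vanish [9]. Second, the one-loop free energy depends on how the Coulomb potential is continued into the hard core. Caillol [10] studied this dependence numerically for the pure RPM.

We prove that the WCA theory has no tricritical point at any density, temperature or coupling. We also prove that a single stable critical line joins the two limits for every non-negative spherical charge smearing inside the ion, and for the MSA. No equation is solved numerically: the decimals in the proofs are values of, or bounds on, explicit elementary expressions.

Section 2 sets out the free energy. Section 3 derives the phase diagrams, and section 4 contains the conclusions.

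## 2. Theory

### 2.1. Model

Consider a neutral mixture of hard spheres of diameter $\sigma=1$ with charges $e_0$ and $-ze_0$, in a medium of dielectric constant $\epsilon$. All pairs attract through a square well of depth $\varepsilon$ and range $\lambda$. With $\eta$ the packing fraction and $\kappa$ the reduced Debye number, put
$$
T=\frac{\epsilon}{\beta ze_0^2},\qquad \alpha=\frac{ze_0^2}{\epsilon\varepsilon},\qquad A=\frac{8\lambda^3}{\alpha},\qquad s=\kappa^2=\frac{24\eta}{T}.
$$
Let $\varphi=\pi\beta f/6$, where $f$ is the free energy per unit volume. Up to terms linear in $\eta$, the one-loop expression is [5, 6, 10]
$$
\varphi=\varphi_{\rm HS}(\eta)+F(s)-\frac{A\eta^2}{2T},\qquad
F(s)=\frac1{24\pi}\int_0^\infty x^2\left[\ln(1+su)-su\right]dx. \tag{2.1}
$$
Here $4\pi u(x)$ is the Fourier transform of the regularized potential $1/r$. The attraction enters only through $A$, so its shape is immaterial.

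We use three schemes.

* **WCA.** Here $u=\sin x/x^3$. The theory is defined for $s<s_\lambda=1/\max(-u)\simeq84.2$ [10]. We need only $s_\lambda<85$, which follows from the value of $u(4)$.
* **Charge smearing** [10, 11]. Here $u=\tau^2/x^2$ with $\tau(x)=\int\frac{\sin xR}{xR}\,d\nu(R)$, where $\nu$ is any probability measure on $[0,\frac12]$. This includes point charges, shells and uniformly charged balls.
* **MSA** [12]. Here $F=-\Gamma^3/9-\Gamma^4/6$, where $\kappa=2\Gamma(1+\Gamma)$.

In all three, $F$ is analytic and $F''<0$.

For the hard spheres we assume that, for $0<\eta<1$,
$$
\eta\varphi_{\rm HS}''=\sum_{j\ge0}c_j\eta^j,\qquad c_j\ge0,\quad c_0=1,\quad c_2=30,\quad c_3\ge72, \tag{2.2}
$$
and that $\varphi_{\rm HS}'\to\infty$ as $\eta\to1$. The Carnahan–Starling and Percus–Yevick (PY) compressibility equations of state both qualify. With the WCA scheme we use, as in [5], the PY form $\eta\varphi_{\rm HS}''=(1+2\eta)^2/(1-\eta)^4$.

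### 2.2. Coefficients of the effective Hamiltonian

The local coefficients are $a_n=\eta^{n-1}\partial^n\varphi/\partial\eta^n$. An ordinary critical point has $a_2=a_3=0<a_4$. A tricritical point requires $a_2=a_3=a_4=a_5=0$.

The third coefficient separates into a function of $s$ and a function of $\eta$:
$$
\eta a_3=W(s,T)=G(s)-H(\eta),\qquad G=s^3F''',\qquad H=\eta-E(\eta), \tag{2.3}
$$
where $E=\sum_{k\ge3}E_k\eta^k$ and $E_k=(k-2)c_{k-1}$. The function $H$ is strictly concave. It has a maximum at some $\eta_m$ and one positive zero $\eta_0$, which is the critical packing fraction of the uncharged fluid.

In the PY case, $E_k=k(k-2)(3k^2-3k+2)/2$ and
$$
E=\frac{\eta^3(30+2\eta+5\eta^2-\eta^3)}{(1-\eta)^5},\qquad
H'=\frac{1-6\eta-75\eta^2-88\eta^3-12\eta^4}{(1-\eta)^6}, \tag{2.4}
$$
so that $\eta_m>0.079$.

Let $D=s\,\partial_s=\eta\,\partial_\eta$ at fixed $T$. Then
$$
\eta a_4=DW\quad\text{if }a_3=0,\qquad \eta a_5=D^2W\quad\text{if }a_3=a_4=0. \tag{2.5}
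$$
For the first two schemes, with $w=su/(1+su)$,
$$
G=\frac1{12\pi}\int_0^\infty x^2w^3\,dx,\qquad DG=\frac1{4\pi}\int_0^\infty x^2w^3(1-w)\,dx. \tag{2.6}
$$

Finally, $a_2=\eta(\Psi-A)/T$, where
$$
\Psi(s,T)=\frac{24}{s}\sum_jc_j\left(\frac{sT}{24}\right)^j+\frac{576}{T}F''(s). \tag{2.7}
$$
We have $\partial_T\Psi>0$, while $\partial_s\Psi$ has the sign of $a_3$. Hence, along any curve $a_2=a_3=0$,
$$
dA=(\partial_T\Psi)\,dT, \tag{2.8}
$$
and $A$ and $T$ increase together.

## 3. Gas–liquid phase diagram

### 3.1. WCA scheme: bounds on the electrostatic term

Write $G=G_1-N$, where $G_1$ is the contribution of $0<x<\pi$ to (2.6).

On this interval $t=x^3/\sin x$ increases from $0$ to $\infty$, and $w=s/(s+t)$. Regard $S=\sin x$ as a function of $t=s(1-w)/w$. Integration by parts gives
$$
\theta(s)\equiv\frac{24G_1}{s}=\frac{\langle S\rangle}{3\pi},\qquad
\langle\,\cdot\,\rangle=\int_0^1(\,\cdot\,)\,6w(1-w)\,dw=\int_0^\infty(\,\cdot\,)\,\frac{6s^2t\,dt}{(s+t)^4}. \tag{3.1}
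$$
Applying $D$ or $D^2$ to $\theta$ inserts into the average the factor $2-4w$ or $20w^2-20w+4$, respectively.

We compare $S$ with
$$
\bar S=\frac{2\sqrt{tt_0}}{t+t_0},\qquad t_0=\frac{\pi^3}{8}.
$$
We have $S=\operatorname{sech}\zeta$ and $\bar S=\operatorname{sech}\bar\zeta$, where $\zeta=\ln\tan(x/2)$ and $\bar\zeta=\frac12\ln(t/t_0)$. Both arguments vanish at $x=\pi/2$. The classical Cusa–Huygens inequality $3\sin x\le x(2+\cos x)$ says precisely that $d\zeta/d\bar\zeta\ge1$. Therefore
$$
\frac{d\ln(S/\bar S)}{d\bar\zeta}=\tanh\bar\zeta-\frac{d\zeta}{d\bar\zeta}\tanh\zeta
$$
has the sign of $-\bar\zeta$. Thus $S/\bar S$ rises to $1$ at $t_0$ and then falls. Its values at $x=0^+$, $2\pi/3$ and $3\pi/4$ give
$$
S\le\bar S,\qquad S\ge0.978\,\bar S\quad(t\le10.6),\qquad S\ge0.934\,\bar S\quad(t\le18.4). \tag{3.2}
$$

Put $r=\sqrt{s/t_0}$ and $q=(r-1)/(r+1)$. The substitution $t=sy^2$ makes $\langle\bar S\rangle$ a rational integral:
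$$
\bar\theta\equiv\frac{\langle\bar S\rangle}{3\pi}
=\frac{8r}{\pi}\int_0^\infty\frac{y^4\,dy}{(1+r^2y^2)(1+y^2)^4}
=\frac{r(1+4r+r^2)}{4(1+r)^4}=\frac{(1-q^2)(3-q^2)}{32}. \tag{3.3}
$$
Since $D=\frac14(1-q^2)\partial_q$,
$$
D\bar\theta=-\frac{q(1-q^2)(2-q^2)}{32},\qquad (D^2\pm D)\bar\theta=-\frac{(1-q^2)P(\pm q)}{128}, \tag{3.4}
$$
where $P(q)=2+q(1-q)(8-q-5q^2)$. Note that $P\ge2$ on $[0,1]$.

We turn to $N$. Let $M_k^+$ and $M_k^-$ be the integrals of $x^2|u|^k$ over the parts of $(\pi,\infty)$ where $u>0$ and $u<0$. For $s<s_\lambda$,
$$
N=\frac1{12\pi}\sum_{k\ge3}\binom{k-1}{2}\left[M_k^-+(-1)^kM_k^+\right]s^k .
$$
Replacing the convex function $x^{-7}$ by its chord on each interval where $u>0$ gives
$$
M_3^+\le\frac23\sum_{j\ge2}(j\pi)^{-7}<1.85\times10^{-6},\qquad M_k^+\le248^{3-k}M_3^+. \tag{3.5}
$$

For $M_k^-$ we use $1/x\ge\chi(x)=e^{1-x/4.2}/4.2$, so that
$$
M_k^-\ge J_k=\int_\pi^{2\pi}|\sin x|^k\chi^{3k-2}\,dx .
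$$
With $d_k=(3k-2)/4.2$,
$$
J_3=\frac{6\chi(\pi)^7(1+e^{-\pi d_3})}{(d_3^2+1)(d_3^2+9)}\simeq3.432\times10^{-5},\qquad
J_4=\frac{24\chi(\pi)^{10}(1-e^{-\pi d_4})}{d_4(d_4^2+4)(d_4^2+16)}\simeq3.499\times10^{-7}.
$$
The moment sequence $J_k$ is log-convex and $J_4/J_3>1/99$. Hence $J_k\ge99^{3-k}J_3$. Together with (3.5), this shows that *each Taylor coefficient of $N$ is at least the corresponding coefficient of*
$$
N_0(s)=\frac{8.6\times10^{-7}\,s^3}{(1-s/99)^3}. \tag{3.6}
$$

### 3.2. WCA scheme: an isotherm without critical points

Take $T_0=0.096$, so that $\eta=s/250$. We show that $a_3<0$ on this whole isotherm. By (3.2) and (3.6),
$$
\frac{24W(s,T_0)}{s}\le\bar\theta-T_0+\Delta,\qquad
\Delta=\frac{24}{s}\left[E\!\left(\frac{s}{250}\right)-N_0(s)\right]\equiv0.24\,\xi^2Q(\xi), \tag{3.7}
$$
where $\xi=s/100$. With rounded coefficients,
$$
Q=1.06+1.285\,\xi-0.503\,\xi^2-4.341\,\xi^3-9.759\,\xi^4-\dots \tag{3.8}
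$$
All later coefficients are negative, because $0.4^kE_k$ decreases for $k\ge5$ while the subtracted coefficients increase. In particular, $Q$ is concave.

We use two tangent bounds. The tangent at $\xi=0.24$ to the concave majorant $1.06+1.286\xi-4.34\xi^3-9.7\xi^4$ gives $Q<1.28$. The closed forms give $Q(0.35)\simeq0.949$ and $Q'(0.35)\simeq-5.129$, whence $Q<2.75-5.12\xi$. Consequently,
$$
\Delta<0.3072\,\xi^2\qquad\text{and}\qquad\Delta<0.0283. \tag{3.9}
$$

Next,
$$
16(2-D)\bar\theta=(1-q^2)\left(3+q-q^2-\tfrac12q^3\right).
$$
This is at most $3$ for $q\le0$ and at most $3+q-4q^2\le49/16$ for $q\ge0$. Hence $(2-D)\bar\theta<2T_0$, which means that $(T_0-\bar\theta)/s^2$ decreases.

At $s_1=2.8^2t_0\simeq30.39$ we have $T_0-\bar\theta>0.0287$ and $0.3072\,\xi^2<0.0284$. The first bound in (3.9) therefore gives $\Delta<T_0-\bar\theta$ for $s\le s_1$. The second gives the same for $s\ge s_1$, where $\bar\theta$ decreases. We have proved
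$$
G(s)<H(s/250),\qquad0<s<s_\lambda. \tag{3.10}
$$

By concavity of $H$, the locus $a_3=0$ consists of exactly two analytic branches, parametrized by $s$:

* the **upper branch**, defined for all $0<s<s_\lambda$, with $T>T_0$ and $\eta>\eta_m$;
* the **lower branch**, defined where $G(s)>0$, with $T<T_0$ and $\eta<\eta_m$.

### 3.3. WCA scheme: the fifth-order coefficient

We now show that
$$
a_3=a_4=0\quad\Longrightarrow\quad a_5<0. \tag{3.11}
$$

**Upper branch.** Let $s\theta_+/24$ be the contribution to $G$ of *all* $x$ with $u>0$. As in (3.1),
$$
\theta_+=\frac{\langle S_+\rangle}{3\pi},\qquad S_+(t)=\frac3t\int_{u>1/t}x^2\,dx .
$$
We first check that
$$
\langle S_+\rangle,\quad\langle2wS_+\rangle,\quad\langle\tfrac{10}3w^2S_+\rangle\ \le\ 3\pi T. \tag{3.12}
$$
Since $u>1/t$ implies $x^3<t$, we have $S_+\le1$. This proves (3.12) for $T\ge1/(3\pi)$.

Otherwise $s>72\pi\eta_m>17.8$, so $q>0.36$. By (3.2)–(3.4), the contribution of $S$ to each average, divided by $3\pi$, is at most
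$$
\tfrac1{32}(1-q^2)\left(\tfrac{35}{12}+\tfrac53q-\tfrac58q^2\right).
$$
This expression decreases on $[0.36,1]$. It is below $0.0935$ at $q=0.36$ and below $0.0843$ at $q=\frac12$.

The remainder $S_+-S$ is supported on $t\ge(2\pi)^3$, where $w<\frac12$. By (3.5), it adds at most $2M_3^+s^2/\pi<1.18\times10^{-6}s^2$. This is below $0.0015$ for $q\le\frac12$, and below $0.0086$ always. Both totals are less than $T_0$, which proves (3.12).

Now write $W/s^3=h-g-n$, where
$$
h=\frac{E(sT/24)}{s^3},\qquad g=\frac{T-\theta_+}{24s^2},\qquad
n=\frac1{12\pi}\int_{u<0}\frac{x^2|u|^3\,dx}{(1-s|u|)^3}.
$$
The inequalities (3.12) say that $g\ge0$, $g'\le0$ and $g''\ge0$. The Cauchy–Schwarz inequality gives $nn''\ge\frac43n'^2$. From (2.4),
$$
\partial_\eta\ln h\ge\frac5{1-\eta},\qquad\partial_\eta^2\ln h\le\frac5{(1-\eta)^2}+\frac13,
$$
so $h'>0$ and $hh''<\frac43h'^2$.

At a double zero of $W$ we have $n\le h$ and $n'\ge h'$. Thus
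$$
n''\ge\frac{4n'^2}{3n}\ge\frac{4h'^2}{3h}>h''.
$$
Therefore $(W/s^3)''<0$, that is, $a_5<0$.

**Lower branch, $r\le1.6$.** Put $Y=24W/s=\theta-T+24(E-N)/s$. At a double zero, both $(D^2+D)Y$ and $(D^2-D)Y$ have the sign of $a_5$.

Since $T<T_0$, the Taylor coefficients of $24(E-N)/s$ do not exceed those of $\Delta$. Using (3.8) and $\xi<0.1$, we obtain
$$
(D^2\pm D)Y\le(D^2\pm D)\theta+1.9\,\xi^2. \tag{3.13}
$$
The operators $D^2\pm D$ insert into (3.1) the factors
$$
K_\pm=20\left(w-\tfrac12\mp\tfrac1{10}\right)^2-\tfrac65 .
$$

For $r\le0.9$ take the lower sign. The factor $K_-$ is negative only where $t<5.45s<18.4$. By (3.2)–(3.4),
$$
(D^2-D)\theta\le(D^2-D)\bar\theta+1.2\times0.066\,\bar\theta\le-0.008(1-q^2)\le-0.008\,r .
$$
Since $1.9\xi^2<0.003r^4$, the right side of (3.13) is negative.

For $0.9\le r\le1.6$ take the upper sign. The factor $K_+$ is negative only where $t<1.82s<18.4$, and its negative part has mean $2.1888\sqrt{0.06}<0.537$. Replacing $S$ by $\bar S$ therefore costs at most $0.066\times0.537/(3\pi)<0.0038$, and
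$$
(D^2+D)Y\le-\frac{(1-q^2)P(q)}{128}+0.0038+1.9\,\xi^2 .
$$
The right side is convex in $q$ on $[-\frac1{19},\frac3{13}]$. Indeed, $\xi^2$ is convex, and on this interval
$$
[(1-q^2)P]''=-22-72q+168q^2+80q^3-150q^4<0 .
$$
At the two endpoints the right side is below $-0.006$ and $-0.002$. Hence $a_5<0$ here too.

**Lower branch, $r\ge1.6$.** We show that there is no double zero in this range. Put $s_2=1.6^2t_0\simeq9.92$. At $s_2$ the factor $2-4w$ is negative only for $t<s_2$, and its negative part has mean $3/8$. So at $s_2$,
$$
D\theta\le D\bar\theta+\frac{0.022}{8\pi}<-0.0124,\qquad\theta\le\bar\theta<0.0872 .
$$

The function $S$ is log-concave in $\ln t$, because $d\ln S/d\ln t=3/(3-x\cot x)-1$ decreases. In logarithmic variables, (3.1) is the convolution of $S$ with a log-concave kernel. Such a convolution is log-concave [13], so $D\theta/\theta$ is non-increasing. It follows that $DG_1\le0.858\,G_1$ for all $s\ge s_2$.

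At a double zero, $H=G_1-N$ and $\eta H'=DG_1-DN$. Hence
$$
H(\eta)\le B(s)\equiv\frac{s\bar\theta}{24}-N_0,\qquad
L(s)\equiv(D-1)N_0\le\Phi(\eta)\equiv0.858H-\eta H'. \tag{3.14}
$$
Here $L$ increases, $H$ increases on the lower branch, and $\Phi$ is convex with $\Phi(0)=0$. By (3.4), $B$ is concave for $s\ge t_0$.

At $r=2.25$ we find $B\simeq0.04948$ and $DB\simeq-0.00057$. The tangent there gives $B<0.05$ for $s\ge s_2$. Since $B(15.5)<0.04948$, the function $B$ increases on $[s_2,15.5]$.

**Table 1.** Values of the elementary functions in (3.14).

| $\eta$ | $H(\eta)$ | $\Phi(\eta)$ | $s$ | $L(s)$ | $B(s)$ |
|---|---|---|---|---|---|
| 0.060 | 0.05113 | 0.01336 | 15.5 | 0.01365 | 0.04649 |
| 0.053 | 0.04711 | 0.00676 | 13.0 | 0.00707 | 0.04219 |
| 0.046 | 0.04229 | 0.00232 | 9.9 | 0.00267 | – |

Applying the two inequalities (3.14) alternately, with table 1, gives
$$
H<0.05\Rightarrow\eta<0.06\Rightarrow s<15.5\Rightarrow\eta<0.053\Rightarrow s<13\Rightarrow\eta<0.046\Rightarrow s<9.9 .
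$$
This contradicts $s\ge s_2$ and completes the proof of (3.11).

### 3.4. WCA scheme: the critical lines

Let $T(s)$ be the temperature along either branch. Then $W_s=-W_TT'$, with $W_T=-sH'/24\ne0$. Thus $a_4=0$ exactly at the stationary points of $T(s)$, and there $T''=-W_{ss}/W_T$. By (3.11), every stationary point is a strict maximum on the lower branch and a strict minimum on the upper branch.

The function $G/s^3$ decreases strictly from $+\infty$ to $-\infty$ on $(0,s_\lambda)$. The lower branch is therefore defined on a single interval $(0,s_0)$. Since $G=O(s^{3/2})$ at the origin and $G(s_0)=0$, we have $T(s)\to0$ at both ends. So this branch has exactly one stationary point, a maximum $T_-$.

On the upper branch $T(s)\to\infty$ as $s\to0$. As $s\to s_\lambda$, we have $G\to-\infty$ with $|G|=O((s_\lambda-s)^{-3})$, while $H\sim-36(1-\eta)^{-5}$. Hence $\eta\to1$ with $1-\eta\ge{\rm const}\,(s_\lambda-s)^{3/5}$, and $T(s)$ approaches $24/s_\lambda$ from below. So this branch also has exactly one stationary point, a minimum $T_+$.

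By (2.5), $a_4>0$ on each branch precisely for $s$ below its stationary point. We have also shown that $G<0.05$ for $s\ge s_2$, and $G\le s/256<0.05$ for $s\le s_2$. Since $H(0.06)$ and $H(0.097)$ exceed $0.05$, neither branch meets $0.06\le\eta\le0.097$.

For $T_-\le T\le T_+$ we have $a_3<0$ except at no more than one density. The chemical potential $\varphi'$ is then strictly concave. It lies strictly above each of its chords, so the Maxwell equal-area condition cannot hold. Together with (2.8), this gives our first result.

**Result 1.** *In the WCA–PY theory of [5]:*

1. *The system $a_2=a_3=a_4=0$ has exactly two solutions $(\eta_\pm,T_\pm,A_\pm)$ with real $A$. They satisfy $T_-<0.096<T_+$, and both have $a_5<0$. There is no tricritical point for any $\alpha$ or $\lambda$.*
2. *For $T_-\le T\le T_+$ there is no coexistence of two fluid phases, whatever the attraction.*
3. *The ordinary critical points form two disjoint arcs. On one, $\eta<0.06$, and $T$ and $A$ increase up to $(T_-,A_-)$. On the other, $\eta>0.097$, and $T$ and $A$ increase from $(T_+,A_+)$.*

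The two solutions are the states located numerically in [5] at $T=0.0926$ and $T=0.1027$. At each of them the grand potential is a strictly decreasing function of the density, with a fifth-order inflection. These states are not even metastable.

### 3.5. Smeared charges and the MSA

We now allow any reference system satisfying (2.2). In the remaining two schemes $G>0$ and $DG>0$. As $s\to0$, they have $G=O(s^{3/2})$ and $F''=O(s^{-1/2})$. We will prove that
$$
G(s)=H(\eta)\quad\Longrightarrow\quad DG>\eta H', \tag{3.15}
$$
which means that $a_3=0$ forces $a_4>0$. The main step consists of four implications,
$$
G\le\gamma_j\quad\Longrightarrow\quad DG\ge\ell_jG, \tag{3.16}
$$
with the constants of table 2.

**Table 2.** Constants in (3.16) and parameters of the comparison profiles.

| $j$ | $\gamma_j$ | $\ell_j$ | $p$ | $b_j^2$ |
|---|---|---|---|---|
| 1 | 0.0338 | 1 | 6 | 39 |
| 2 | 0.046 | 0.919 | 2 | 18 |
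| 3 | 0.056 | 0.818 | 1 | 12 |
| 4 | 0.0703 | 0.671 | 1/2 | 9 |

**Smeared charges.** On $0<x<2\pi$ each function $\sin(xR)/(xR)$ is positive, and $-x\tau'/\tau$ is a weighted mean of $1-xR\cot xR$. Hence $w$ decreases there, and
$$
-x\frac{d}{dx}\ln\frac{w}{1-w}\le4-x\cot\frac x2
=2+\sum_{k\ge1}\frac{4x^2}{4\pi^2k^2-x^2}\le2+\frac{x^2/6}{1-x^2/(4\pi^2)}. \tag{3.17}
$$

Compare $w$ with the profile $v=(1-X)^p$, where $X=x^2/b^2$, $b\le b_j$, and $v=0$ for $x\ge b$. The corresponding slope of $v$ is
$$
m=\frac{2pX}{(1-X)[1-(1-X)^p]} .
$$
For $p\ge1$, the convex function $(1-X)^p[2+(p-1)X]$ lies above its tangent $2-(p+1)X$. This is equivalent to
$$
m\ge2+\frac{(p+1)X}{1-X}.
$$
For $p=\frac12$, comparison of power series gives
$$
m=(1-X)^{-1}+(1-X)^{-1/2}\ge2+\frac{3X/2}{1-X/4}.
$$
For every row of table 2, $m$ is therefore at least the right side of (3.17). It follows that $v-w$ changes sign at most once on $(0,2\pi)$, from positive to negative.

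The moments of $v$ are Euler beta functions:
$$
\int_0^\infty x^2v^k\,dx=\tfrac12b^3\,{\rm B}\!\left(\tfrac32,kp+1\right).
$$
Inserting $v$ with $b=b_j$ into (2.6) gives, for the four rows,
$$
G\simeq0.03390,\ 0.04605,\ 0.05601,\ 0.07031,\qquad
DG/G\simeq1.003,\ 0.9195,\ 0.8182,\ 0.6718 .
$$
The ratios $DG/G$ do not depend on $b$.

Suppose now that the actual $G$ is at most $\gamma_j$. Choose $b\le b_j$ so that $\int_0^{2\pi}x^2(v^3-w^3)\,dx=0$, and let $x_0$ be a crossing point. We apply the standard single-crossing argument of majorization theory. Convexity and the monotonicity of $w$ give
$$
v^4-w^4\ge\tfrac43w\,(v^3-w^3)\ge\tfrac43w(x_0)\,(v^3-w^3).
$$
Thus $\int_0^{2\pi}x^2w^4\,dx\le\int_0^{2\pi}x^2v^4\,dx$. The contributions of $(0,2\pi)$ to (2.6) therefore satisfy $DG\ge\ell_jG$.

It remains to treat $x>2\pi$. We must have $s\le8\pi^2$. Otherwise $\tau\ge2/\pi$ would give $w>\frac34$ on $(0,\pi)$, and hence $G>0.11$. Since $u\le x^{-2}$, it follows that $w\le\frac23$ for $x>2\pi$. There $3(1-w)\ge1\ge\ell_j$, and (3.16) follows.

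**MSA.** With $y=1+2\Gamma$ we have $s=(y^2-1)^2/4$. Differentiation gives
$$
G=\frac{(y-1)^3(y+1)(5y^2-2y-1)}{768y^3},\qquad
\frac{DG}{G}=1+\frac{y^3(14-5y)+(4y^2-6y-3)}{4y^2(5y^2-2y-1)}.
$$
On $[1,2]$ the two terms in the last numerator are at least $9$ and $-5$. On $[2,2.8]$ both are non-negative. So $DG\ge G$ up to $y=2.8$, where $G>0.042>\gamma_1$.

The same formula gives $DG/G\ge\frac34+\frac3{5y}$, since this reduces to $39y^2-18y-15\ge0$. So $DG>0.93\,G$ up to $y=3.2$, where $G>0.077>\gamma_4$. This proves (3.16) for the MSA.

**The hard-sphere side.** Let $G=H>0$. By (2.2),
$$
H\le\eta-30\eta^3<\gamma_4,\qquad\eta\ge H+30H^3+144H^4,\qquad\frac{\eta H'}{H}\le1-60\eta^2-432\eta^3 .
$$
Thus $\eta H'/H<1=\ell_1$ always. If $H$ exceeds $\gamma_1$, $\gamma_2$ or $\gamma_3$, then $\eta$ exceeds $0.035$, $0.0495$ or $0.0626$, respectively. The ratio $\eta H'/H$ is then below $0.91$, $0.81$ or $0.66$. These bounds are smaller than $\ell_2$, $\ell_3$ and $\ell_4$. Using (3.16) with the least $j$ such that $G\le\gamma_j$ proves (3.15).

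**The phase diagram.** Fix $T$. The function $W$ is negative for small $\eta$ and positive for $\eta\ge\eta_0$. By (3.15), it increases through every zero. It therefore has exactly one zero $\eta_c(T)$, which is analytic in $T$.

At fixed $\eta$ we have $T\partial_TW=-DG<0$, so $d\eta_c/dT>0$. As $T\to\infty$, $G\to0$ and hence $\eta_c\to\eta_0$.

On each isotherm $\varphi''$ decreases strictly up to $\eta_c$ and increases strictly afterwards. Its minimum is $[A_c(T)-A]/T$, where $A_c=\min_s\Psi$. By (2.8), $dA_c/dT>0$. By (2.7), $A_c\to-\infty$ as $T\to0$ and $A_c\to+\infty$ as $T\to\infty$. So $A_c(T)=A$ has exactly one solution $T_c(A)$.

For $T\ge T_c$ the free energy is strictly convex. For $T<T_c$ the chemical potential runs from $-\infty$ to $+\infty$ with exactly one decreasing segment, so there is exactly one Maxwell construction. This gives our second result.

**Result 2.** *Take any charge smearing of section 2.1, or the MSA, and any reference system satisfying (2.2).*

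1. *For each $A\ge0$ there is exactly one critical point. It has $a_4>0$ and is globally stable among homogeneous states.*
2. *Exactly one pair of fluid phases coexists at each $T<T_c$, and none at $T\ge T_c$. There is no fluid triple point and no tricritical point.*
3. *Both $T_c$ and $\eta_c$ are analytic, strictly increasing functions of $A=8\lambda^3/\alpha$. The critical packing fraction runs from its RPM value to the value $\eta_0$ of the uncharged fluid.*

## 4. Conclusions

We have classified the critical points of the one-loop theory of equisized ions with a mean-field attraction, for three kinds of regularization and all couplings.

In the WCA scheme, the two states reported in [5] are the only solutions of $a_2=a_3=a_4=0$. Neither is tricritical. They are the unstable ends of two disconnected critical lines. Between their temperatures the theory yields no gas–liquid coexistence, however strong the attraction, which signals a failure of the approximation.

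The exact partition function does not depend on the potential inside the core. Changing only this part of the potential, to any non-negative spherical smearing inside the ion or to the MSA form, removes the anomaly. The Coulombic and solvophobic critical points then lie on one analytic, stable line. This agrees with the absence of a jump and of a tricritical point in [8], and with the growth of the critical density with the attraction found in [3].

These results concern approximate free energies of homogeneous fluids. They do not repair the known quantitative errors of one-loop theory for the pure RPM [10], and they do not address ordered phases. Uniqueness of the critical point in the exact model remains open.

## References

1. W. Schröer, H. Weingärtner, Pure Appl. Chem. **76**, 19 (2004).
2. T. Kristóf, D. Boda, J. Liszi, D. Henderson, E. Carlson, Mol. Phys. **101**, 1611 (2003).
3. G. J. Pauschenwein, J.-M. Caillol, D. Levesque, J.-J. Weis, E. Schöll-Paschinger, G. Kahl, *Liquid-vapor transition of systems with mean field universality class*, arXiv:cond-mat/0609096.
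4. A. Ciach, G. Stell, *Field-theoretic approach to ionic systems: criticality and tricriticality*, arXiv:cond-mat/0007286.
5. O. Patsahan, Condens. Matter Phys. **17**, 43004 (2014); arXiv:1408.5755.
6. O. Patsahan, *The Ginzburg temperature of ionic fluids revisited*, arXiv:1304.6553.
7. J. D. Weeks, D. Chandler, H. C. Andersen, J. Chem. Phys. **54**, 5237 (1971).
8. A. Diehl, A. Z. Panagiotopoulos, J. Chem. Phys. **118**, 4993 (2003).
9. R. B. Griffiths, J. Chem. Phys. **60**, 195 (1974).
10. J.-M. Caillol, *New mean field theories for the liquid-vapor transition of charged hard spheres*, arXiv:cond-mat/0409455.
11. L. Onsager, J. Phys. Chem. **43**, 189 (1939).
12. E. Waisman, J. L. Lebowitz, J. Chem. Phys. **56**, 3086 and 3093 (1972).
13. A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
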